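\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheoremstyle{TH}{5pt}{5pt}{\itshape}{\parindent}{\itshape}{. ---}{ }
  {\thmname{#1}\thmnumber{ \textup{\textbf{(#2)}}}}
\newtheoremstyle{DE}{5pt}{5pt}{\normalfont}{\parindent}{\itshape}{. ---}{ }
  {\thmname{#1}\thmnumber{ \textup{\textbf{(#2)}}}}
\newtheoremstyle{PA}{5pt}{5pt}{\normalfont}{\parindent}{\bfseries}{}{ }
  {\thmnumber{(#2)}}
\theoremstyle{TH}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{inversion}{Inversion Theorem}
\theoremstyle{DE}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{PA}
\newtheorem{para}[thm]{Paragraph}
\numberwithin{equation}{thm}

\newcommand{\pref}[1]{\textup{(\ref{#1})}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
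\newcommand{\PP}{\mathbf{P}}
\newcommand{\HE}{\mathsf{E}}
\newcommand{\HF}{\mathsf{F}}
\newcommand{\TF}{\mathbf{TF}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Inverting the Fourier transform for Higgs bundles]
{An elementary inversion of the Fourier transform for Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bonsdorff's theorem that a Higgs bundle on a
curve $X$ of genus $g\geq 2$ is determined by its total Fourier
transform. We restrict the transform to a surface $X\times\PP^1$ and
read off the Higgs bundle from the evaluation maps of the two
projections. Neither Mukai's equivalence nor the autoduality of the
Jacobian is needed. The argument applies to all Higgs bundles, stable
or not, over any algebraically closed field.
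\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Higgs bundle on a smooth projective curve $X$ is a vector bundle
$\sh{E}$ together with a map
$\theta\colon\sh{E}\to\sh{E}\otimes\omega_X$; the notion goes back to
Hitchin \cite{hitchin} and Simpson \cite{simpson}. One can tensor
$\sh{E}$ with a line bundle of degree zero, and one can add a global
one-form to $\theta$. The first hypercohomology groups of the resulting
two-term complexes give rise to a sheaf on $J\times H^0(X,\omega_X)$,
where $J$ is the Jacobian of $X$. Bonsdorff \cite{bonsdorff}, following
an idea of Hitchin, constructed this sheaf together with an extension to
$J\times\PP^g$, the \emph{total Fourier transform} $\TF(\HE)$ of
$\HE=(\sh{E},\theta)$. For $g\geq 2$, and for $\HE$ stable of degree
zero and rank at least two, he showed that $\TF(\HE)$ is locally free
and determines $\HE$. The gauge-theoretic side of the construction was
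developed by Bonsdorff \cite{bonsdorff:autodual} and by Frejlich and
Jardim \cite{frejlich-jardim}.

The only earlier proof of the inversion theorem known to us is
Bonsdorff's. It uses the autoduality of $J$ and base change in derived
categories to express $\TF(\HE)$ as the relative Mukai transform of a
sheaf $\sh{R}$ supported on $X\times\PP^g\subset J\times\PP^g$. Mukai's
theorem \cite{mukai} that this transform is an equivalence of derived
categories then returns $\sh{R}$. A direct image of $\sh{R}$ gives
$\sh{E}$, and a local computation with modules gives $\theta$.

We show that there is no need to invert a transform on $J$. We pull
$\TF(\HE)$ back to the surface $X\times\PP^1$, using the Abel--Jacobi
map and a suitable line in $\PP^g$. Call the projections of this surface
$p$ and $q$. Up to fixed twists by line bundles, the pull-back $\sh{T}$
and the restriction $\sh{S}$ of $\sh{R}$ fit into exact sequences
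\begin{gather*}
0\to q^*q_*\sh{T}\to\sh{T}\to\sh{S}\to 0,\\
0\to\sh{E}\boxtimes\OO(-1)\to p^*p_*\sh{S}\to\sh{S}\to 0.
\end{gather*}
The first sequence recovers $\sh{S}$ from $\sh{T}$. The injection in the
second is a pencil of maps $\sh{E}\to\sh{E}\otimes\omega_X$ whose
coefficients display $\theta$. The place of Mukai's theorem is taken by
the fact that a rational function on $X$ with at most one simple pole is
constant. Stability plays no part, and we obtain the theorem in the
following form, proved as \pref{thm:inversion}.

\begin{inversion}
On a curve $X$ of genus $g\geq 2$, Higgs bundles with isomorphic total
Fourier transforms are isomorphic, whatever their ranks and degrees. It
suffices that the transforms become isomorphic on one suitably chosen
surface $X\times\PP^1\subset J\times\PP^g$.
\end{inversion}

Several of the ideas have been used before. The sheaf $\sh{R}$, and the
recovery of $\sh{E}$ from it as a direct image, are taken from
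\cite{bonsdorff}. Recovering a pencil from its cokernel is the simplest
instance of Beilinson's resolution \cite{beilinson}. Picard bundles were
restricted to Abel--Jacobi curves by Ein and Lazarsfeld
\cite{ein-lazarsfeld} in order to prove their stability. Hein and Ploog
\cite{hein-ploog}, with the same aim, describe the restriction as a
transform with kernel $\OO(\Delta)$ and apply the exact sequence of the
diagonal to it. On elliptic fibrations, the extraction of spectral data
from an evaluation map appears in Friedman, Morgan and Witten
\cite{fmw}. Our contribution is to observe that an evaluation map
inverts the $\OO(\Delta)$-transform of a family of torsion sheaves in
higher genus too, and that one line in $\PP^g$ reduces the inversion
theorem to this case.

Section 2 contains the computation on $X\times\PP^1$, and section 3
applies it to Higgs bundles. After the theorem we also derive the full
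faithfulness of $\TF$ on stable Higgs bundles, the corollary drawn in
\cite{bonsdorff}. No result of the papers cited above is used in the
proofs.

\subsection*{Notation and conventions}
We work over an algebraically closed field $k$ of any characteristic,
and points are closed points. Throughout, $X$ is a smooth connected
projective curve of genus $g\geq 2$, with canonical sheaf $\omega$ and
diagonal $\Delta\subset X\times X$. Since $X$ is not rational,
$H^0(X,\OO_X(x))=k$ for every $x\in X$. By Riemann--Roch this says that
$\omega$ has no base points.

We fix a non-zero form $\alpha\in H^0(X,\omega)$ and a point $P\in X$ at
which $\alpha$ vanishes. Such a point exists because $2g-2>0$. We let
$\sh{M}$ be the universal line bundle on $X\times J$ that is trivial on
$\{P\}\times J$. Another choice of universal bundle would twist all
transforms by one and the same line bundle from $J$, so this
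normalisation is harmless.

For a morphism $f$ and a sheaf $\sh{G}$ on its source,
$\ev_f\colon f^*f_*\sh{G}\to\sh{G}$ is the evaluation map. In tensor
products we omit pull-backs along projections when these are evident.

\section{A transform on a ruled surface}

\subsection{Base change}

\begin{para}\label{para:basechange}
We need two textbook facts about the projection
$f\colon X\times S\to S$, where $S$ is a variety.

(i) \emph{If $\sh{G}$ is a coherent sheaf on $X\times S$ whose support
has finite fibres over $S$, then $R^1f_*\sh{G}=0$, and $f_*\sh{G}$
commutes with every base change $S'\to S$.} Indeed, $\sh{G}$ lives on a
closed subscheme which is finite, hence affine, over $S$.

(ii) \emph{If $\sh{L}$ is a line bundle on $X\times S$ with
$h^0(X,\sh{L}_s)$ independent of $s$, then $f_*\sh{L}$ is locally free
with fibres $H^0(X,\sh{L}_s)$, and
$\sh{G}\otimes f_*\sh{L}\to f_*(f^*\sh{G}\otimes\sh{L})$ is an
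isomorphism for every coherent sheaf $\sh{G}$ on $S$.} This is Grauert's
theorem; see Hartshorne \cite{hartshorne}, III.12.9 and its proof,
together with III.12.5.
\end{para}

\subsection{The diagonal transform}

\begin{defn}\label{defn:Phi}
Let $Y=X\times\PP^1$, with projections $p\colon Y\to X$ and
$q\colon Y\to\PP^1$. Let $\pi_1,\pi_2$ be the two projections of
$Y\times_{\PP^1}Y=X\times X\times\PP^1$ to $Y$, and let
$D=\Delta\times\PP^1$. For a coherent sheaf $\sh{G}$ on $Y$ we put
\[
\Phi(\sh{G})=\pi_{2*}\bigl(\pi_1^*\sh{G}\otimes\OO(D)\bigr).
\]
\end{defn}

On a single fibre of $q$, this construction turns the skyscraper sheaf
at $x$ into $\OO_X(x)$, and the skyscraper sheaf is the cokernel of the
only section of $\OO_X(x)$. The next proposition says this in families.

\begin{pro}\label{pro:diagonal}
If the support of $\sh{G}$ has finite fibres over $\PP^1$, there is an
exact sequence
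\begin{equation}\label{eq:diagonal}
0\to q^*q_*\sh{G}\xrightarrow{\;u\;}\Phi(\sh{G})
 \to\sh{G}\otimes p^*\omega^{\vee}\to 0,
\end{equation}
functorial in $\sh{G}$, and $u$ has the same image as
$\ev_q\colon q^*q_*\Phi(\sh{G})\to\Phi(\sh{G})$.
\end{pro}

\begin{proof}
Consider the sequence $0\to\OO\to\OO(D)\to\OO_D(D)\to 0$. Both $\pi_i$
identify $D$ with $Y$ and $\OO_D(D)$ with $p^*\omega^{\vee}$. In
particular the last term is flat over $Y$ via $\pi_1$, so the sequence
stays exact when tensored with $\pi_1^*\sh{G}$. Let
\[
v\colon\pi_1^*\sh{G}\to\pi_1^*\sh{G}\otimes\OO(D)
\]
be the resulting injection. By \pref{para:basechange}(i) we have
$\pi_{2*}\pi_1^*\sh{G}=q^*q_*\sh{G}$ and $R^1\pi_{2*}\pi_1^*\sh{G}=0$.
Applying $\pi_{2*}$ therefore gives \eqref{eq:diagonal}, with
$u=\pi_{2*}v$.

Now push $v$ forward along the other projection. On the fibre of $\pi_1$
over $(x,z)$ the map $\OO\to\OO(D)$ becomes $\OO_X\to\OO_X(x)$, which is
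bijective on global sections. By \pref{para:basechange}(ii),
$\pi_{1*}\OO\to\pi_{1*}\OO(D)$ is an isomorphism of line bundles, and
$\pi_{1*}v$ is its tensor product with $\sh{G}$. As $q\pi_2=q\pi_1$, it
follows that $q_*u=q_*\pi_{1*}v$ is an isomorphism. Finally
\[
\ev_q\circ q^*q_*u=u\circ\ev_q ,
\]
and the evaluation map on the right is surjective, being that of a sheaf
pulled back by $q$. So the two images agree.
\end{proof}

\section{The transform of a Higgs bundle}

\subsection{Definitions and first properties}

\begin{defn}\label{defn:TF}
Let $\HE=(\sh{E},\theta)$ be a Higgs bundle of rank $r$. We write the
points of $\PP^g$ as $[t:\gamma]$, with $t\in k$ and
$\gamma\in H^0(X,\omega)$, and we also write $\gamma$ for the map
$1\otimes\gamma\colon\sh{E}\to\sh{E}\otimes\omega$. The expression
$t\theta+\gamma$ is linear in $(t,\gamma)$, so it defines a morphism
\[
\Theta\colon\sh{E}\boxtimes\OO\to(\sh{E}\otimes\omega)\boxtimes\OO(1)
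\]
on $X\times\PP^g$. Regard it as a complex $\sh{H}^{\bullet}$ in degrees
$0$ and $1$. Following \cite{bonsdorff}, (3.1.8) and (3.1.11), the
\emph{total Fourier transform} of $\HE$ is
\[
\TF(\HE)=\mathbf{R}^1\pr_*(\sh{H}^{\bullet}\otimes\sh{M}),
\qquad \pr\colon X\times J\times\PP^g\to J\times\PP^g .
\]
This coherent sheaf makes sense for every $\HE$. It is functorial for
morphisms $(\sh{E},\theta)\to(\sh{F},\eta)$, that is, for maps
$\varphi\colon\sh{E}\to\sh{F}$ with
$(\varphi\otimes 1)\theta=\eta\varphi$.
\end{defn}

\begin{para}\label{para:regular}
Call $z\in\PP^g$ \emph{regular} for $\HE$ if $\det\Theta$ does not
vanish identically on $X\times\{z\}$. The regular points form an open
set $U$, which contains the hyperplane $t=0$. In particular
$\det\Theta\neq 0$, so $\Theta$ is injective and the only cohomology
sheaf of $\sh{H}^{\bullet}$ is $\sh{R}=\coker\Theta$, in degree $1$.
Hence
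\begin{equation}\label{eq:TF}
\TF(\HE)=\pr_*(\sh{R}\otimes\sh{M}).
\end{equation}
For $z\in U$ the restriction $\sh{R}_z$ of $\sh{R}$ to $X\times\{z\}$ is
the cokernel of an injection $\sh{E}\to\sh{E}\otimes\omega$, and so has
finite length $r(2g-2)$. By \pref{para:basechange}(i), the formula
\eqref{eq:TF} commutes with every base change to a scheme over
$J\times U$. In particular $\TF(\HE)$ has constant fibre dimension
$r(2g-2)$ on $J\times U$, and is locally free there.
\end{para}

\begin{para}\label{para:line}
Call $\beta\in H^0(X,\omega)$ \emph{admissible} for $\HE$ if
$\theta+\beta$ is invertible at $P$. This excludes at most $r$ values of
$\beta(P)$. Since $P$ is not a base point of $\omega$, the admissible
forms are a dense open subset of $H^0(X,\omega)$. Thus any two Higgs
bundles have a common admissible form.

Let $L_\beta\subset\PP^g$ be the line of points $[t:t\beta+s\alpha]$,
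identified with $\PP^1$ by the coordinates $[t:s]$. On
$Y=X\times L_\beta$ we have
\[
\Theta=t(\theta+\beta)+s\alpha .
\]
If $\beta$ is admissible and $t\neq 0$, this map is invertible at $P$,
because $\alpha(P)=0$. The point with $t=0$ is regular in any case.
Therefore \emph{$L_\beta\subset U$ for every admissible $\beta$.}
\end{para}

\begin{para}\label{para:abel}
The line bundle $\OO(\Delta)\otimes(\OO_X(-P)\boxtimes\OO_X(-P))$ on
$X\times X$ has degree zero on each $X\times\{y\}$ and is trivial on
$\{P\}\times X$. By the universal property of $J$ it is isomorphic to
$(1\times a)^*\sh{M}$, where $a\colon X\to J$ is the Abel--Jacobi map
$y\mapsto\OO_X(y-P)$. We denote by
\[
\iota_\beta\colon Y\to J\times\PP^g
\]
the product of $a$ and the inclusion of $L_\beta$.
\end{para}

\subsection{Inversion}

\begin{thm}\label{thm:inversion}
Let $\beta$ be admissible for the Higgs bundles $\HE=(\sh{E},\theta)$
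and $\HF=(\sh{F},\eta)$. If
$\iota_\beta^*\TF(\HE)\cong\iota_\beta^*\TF(\HF)$, then $\HE\cong\HF$.
In particular, any two Higgs bundles with isomorphic total Fourier
transforms are isomorphic.
\end{thm}

\begin{proof}
Put $\sh{T}_{\HE}=\iota_\beta^*\TF(\HE)\otimes p^*\OO_X(P)$, and let
$\sh{S}_{\HE}$ be the restriction of $\sh{R}$ to $Y=X\times L_\beta$.

\emph{Step 1: $\sh{T}_{\HE}$ determines $\sh{S}_{\HE}$.}
Since $L_\beta\subset U$, we may pull \eqref{eq:TF} back along
$\iota_\beta$. By \pref{para:abel} and the projection formula, this
gives
\[
\sh{T}_{\HE}\cong\Phi\bigl(\sh{S}_{\HE}\otimes p^*\OO_X(-P)\bigr).
\]
The support of $\sh{S}_{\HE}$ has finite fibres over $L_\beta$, so
\pref{pro:diagonal} yields an isomorphism
\begin{equation}\label{eq:S}
\sh{S}_{\HE}\cong
\coker\bigl(q^*q_*\sh{T}_{\HE}\xrightarrow{\ev_q}\sh{T}_{\HE}\bigr)
\otimes p^*\bigl(\omega(P)\bigr),
\end{equation}
functorial in $\HE$. The hypothesis therefore implies
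$\sh{S}_{\HE}\cong\sh{S}_{\HF}$.

\emph{Step 2: every morphism $h\colon\sh{S}_{\HE}\to\sh{S}_{\HF}$ is
induced by a unique morphism $\HE\to\HF$.}
As $\det\Theta$ is non-zero on $Y$, twisting by $q^*\OO(-1)$ gives an
exact sequence
\begin{equation}\label{eq:pencil}
0\to\sh{E}\boxtimes\OO(-1)
\xrightarrow{\;t(\theta+\beta)+s\alpha\;}
p^*(\sh{E}\otimes\omega)\to\sh{S}_{\HE}(-1)\to 0 .
\end{equation}
The sheaf $\OO_{\PP^1}(-1)$ has no cohomology. Hence
$p_*(\sh{S}_{\HE}(-1))=\sh{E}\otimes\omega$, and the surjection in
\eqref{eq:pencil} is $\ev_p$. The same holds for $\HF$. So $h$ lifts
uniquely to the middle terms, as $p^*(\varphi\otimes 1)$ for a map
$\varphi\colon\sh{E}\to\sh{F}$. Since $p_*\OO_Y=\OO_X$, the map induced
on the kernels is $\varphi'\boxtimes 1$ for some
$\varphi'\colon\sh{E}\to\sh{F}$. Thus
\[
(\varphi\otimes 1)\circ\bigl(t(\theta+\beta)+s\alpha\bigr)
=\bigl(t(\eta+\beta)+s\alpha\bigr)\circ\varphi' .
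\]
The coefficients of $s$ give $\varphi=\varphi'$, because $\alpha\neq 0$.
Those of $t$ then give $(\varphi\otimes 1)\theta=\eta\varphi$, as
required.

Applying Step 2 to an isomorphism $\sh{S}_{\HE}\to\sh{S}_{\HF}$ and to
its inverse, we obtain morphisms $\HE\to\HF$ and $\HF\to\HE$. By
uniqueness they are mutually inverse. The last assertion follows because
a common admissible $\beta$ always exists \pref{para:line}.
\end{proof}

\begin{rem}
The proof is a reconstruction procedure. Form $\sh{S}$ by \eqref{eq:S}
and put $\sh{E}=p_*(\sh{S}(-1))\otimes\omega^{\vee}$. The kernel of
$\ev_p$ on $\sh{S}(-1)$ has the form $\sh{K}\boxtimes\OO(-1)$, and its
inclusion is a pencil $tA+sB$ with
$A,B\colon\sh{K}\to\sh{E}\otimes\omega$. By \eqref{eq:pencil}, $B$ is an
isomorphism onto $\alpha(\sh{E})$, and
\[
\theta=A\circ B^{-1}\circ\alpha-\beta .
\]
One need not know beforehand which $\beta$ are admissible. The rank of
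$\TF(\HE)$ determines $r$. Among $2r+1$ forms with distinct values at
$P$ at least $r+1$ are admissible, so $\HE$ is the outcome for a
majority of them.
\end{rem}

The following lemma is needed only for the corollary on morphisms. We
write $\TF(\HE)_z$ for the restriction of $\TF(\HE)$ to $J\times\{z\}$,
and $\sh{M}_x$ for that of $\sh{M}$ to $\{x\}\times J$.

\begin{lem}\label{lem:fibres}
Let $\HE$ and $\HF$ be Higgs bundles, and let $z$ be regular for both.
\begin{enumerate}
\item $\TF(\HE)_z$ has a filtration whose quotients are line bundles of
the form $\sh{M}_x$.
\item A morphism $\TF(\HE)_z\to\TF(\HF)_z$ that vanishes at one point of
$J$ is zero.
\item $\TF(\HE)$ is torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $\sh{G}\mapsto\pr_{J*}(\sh{G}\otimes\sh{M})$ is exact on
sheaves of finite length on $X$. It takes $\sh{R}_z$ to $\TF(\HE)_z$ and
the skyscraper sheaf at $x$ to $\sh{M}_x$. Apply it to a composition
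series of $\sh{R}_z$.

(2) Let $(\sh{A}_i)$ and $(\sh{B}_j)$ be the increasing filtrations of
the two bundles given by (1), and let $f$ be a non-zero morphism. Choose
$i$ minimal with $f(\sh{A}_i)\neq 0$, and then $j$ minimal with
$f(\sh{A}_i)\subset\sh{B}_j$. The induced map
$\sh{A}_i/\sh{A}_{i-1}\to\sh{B}_j/\sh{B}_{j-1}$ is a non-zero map
between algebraically equivalent line bundles on a projective variety.
It therefore vanishes nowhere, and neither does $f$.

(3) The closed set $\PP^g\setminus U$ misses a hyperplane, so it is
finite and contains no divisor. Consequently $\det\Theta$ vanishes on no
divisor of the form $X\times W$ with $W\subset J\times\PP^g$. A non-zero
local function $c$ on $J\times\PP^g$ is thus coprime to $\det\Theta$ in
the local rings of $X\times J\times\PP^g$, which are factorial. If
$cv=\Theta w$ for germs of sections $v$ and $w$, then
$c\,\adj(\Theta)v=\det(\Theta)w$. So $c$ divides $w$, and $v$ lies in
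the image of $\Theta$. Hence $c$ acts injectively on
$\sh{R}\otimes\sh{M}$, and on its direct image \eqref{eq:TF}.
\end{proof}

Recall that $\HE$ is \emph{stable} if every non-zero $\theta$-invariant
subsheaf of smaller rank has smaller slope. A non-zero morphism between
stable Higgs bundles of equal slope is an isomorphism, as one sees from
the slopes of its kernel and image.

\begin{cor}\label{cor:ff}
The functor $\TF$ is faithful. Its restriction to stable Higgs bundles
of any fixed slope, and in particular of degree zero, is fully faithful.
\end{cor}

\begin{proof}
Let $f\colon\TF(\HE)\to\TF(\HF)$ be a morphism, and let $\beta$ be
admissible for $\HE$ and $\HF$. By \eqref{eq:S}, $f$ induces a map
$\sh{S}_{\HE}\to\sh{S}_{\HF}$, and by Step 2 this comes from a unique
$\varphi_\beta\colon\HE\to\HF$. If $f=\TF(\varphi)$, then
$\varphi_\beta=\varphi$. This proves faithfulness.

In general $f'=f-\TF(\varphi_\beta)$ induces zero on the cokernels of
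$\ev_q$. By \pref{pro:diagonal}, the map $\sh{T}_{\HE}\to\sh{T}_{\HF}$
given by $f'$ then factors through a sheaf pulled back from $L_\beta$.
On $X\times\{z\}$, for $z\in L_\beta$, it thus factors through a trivial
bundle. But there $\sh{T}_{\HE}$ is filtered with quotients
$a^*\sh{M}_x\otimes\OO_X(P)\cong\OO_X(x)$, by \pref{lem:fibres}(1), and
these have no non-zero maps to $\OO_X$. So $f'$ vanishes at the points
of $a(X)\times\{z\}$. By \pref{lem:fibres}(2),
\begin{equation}\label{eq:agree}
f=\TF(\varphi_\beta)\quad\text{on $J\times\{z\}$, for all $z\in L_\beta$.}
\end{equation}

Now let $\HE$ and $\HF$ be stable of the same slope, and let $\beta'$ be
another common admissible form. Both $L_\beta$ and $L_{\beta'}$ pass
through $z_0=[0:\alpha]$, so $\TF(\varphi_\beta-\varphi_{\beta'})$ is
zero on the non-zero bundle $\TF(\HE)_{z_0}$. Hence
$\varphi_\beta-\varphi_{\beta'}$ is not an isomorphism, and by stability
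it is zero. So $\varphi=\varphi_\beta$ does not depend on $\beta$.

The points $[1:\beta]$ with $\beta$ admissible for both bundles form a
dense open set $V\subset\PP^g$. Both transforms are locally free on
$J\times V$, so \eqref{eq:agree} shows that $f=\TF(\varphi)$ there.
Since $\TF(\HF)$ is torsion-free by \pref{lem:fibres}(3), the equality
holds everywhere.
\end{proof}

\end{document}
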